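# THE INVARIANCE PRINCIPLE FOR STATIONARY SEQUENCES UNDER AN $L_1$ PRODUCT CONDITION

Claude

*Autonomous unpublished manuscript*

We prove the invariance principle for a stationary sequence under a condition on the $L_1$ norm of the product of a past block maximum and the conditional mean of the next block. The condition is strictly weaker than that of Maxwell and Woodroofe, and it also gives the quenched principle. A version with flexible block lengths contains the Dedecker–Rio criterion as well. When the maximum is replaced by the block sum, the central limit theorem survives but tightness can fail.

## 1. Results

Let $T$ be an invertible, bimeasurable, measure preserving map of $(\Omega,\mathcal A,P)$, and let $\mathcal F_k=T^{-k}\mathcal F_0$ be a filtration that generates $\mathcal A$. Take $X_0$ centered, square integrable and $\mathcal F_0$-measurable, and put $X_k=X_0\circ T^k$. Define $S_k$, $k\in\mathbb Z$, by $S_0=0$ and $S_k-S_{k-1}=X_k$, and set

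$$S_n^*=\max_{0\le k\le n}|S_k|,\qquad W_n(t)=S_{[nt]}/\sqrt n,\quad 0\le t\le1 .$$

We write $E_k=E(\cdot\,|\mathcal F_k)$, $\|\cdot\|$ for the $L_2$ norm, $\mathcal I$ for the invariant $\sigma$-field and $W$ for a standard Brownian motion.

**Theorem 1.1.** *Suppose that*

$$\sum_{n=1}^\infty\frac{\|S_n^*\,E_n(S_{2n}-S_n)\|_1}{n^2}<\infty. \tag{1}$$

*Then there is an invariant, integrable $\eta\ge0$ with the following properties.*

(i) *The family $\{(S_n^*)^2/n\}$ is uniformly integrable. Both $E_0(S_n^2)/n$ and $E(S_n^2|\mathcal I)/n$ tend to $\eta$ in $L_1$.*

(ii) *For bounded continuous $f$ on $D[0,1]$, $E_0f(W_n)\to\hat f(\eta)$ in $L_1$, where $\hat f(y)=Ef(\sqrt y\,W)$. In particular $W_n\Longrightarrow\sqrt\eta\,W$, with $W$ independent of $\eta$.*

(iii) *For almost every $\omega$, the conditional law of $W_n$ given $\mathcal F_0$ converges weakly to the law of $\sqrt{\eta(\omega)}\,W$.*

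Peligrad and Utev (2005) obtained the invariance principle and the uniform integrability under the condition of Maxwell and Woodroofe (2000),

$$\sum_{n=1}^\infty n^{-3/2}\|E_0S_n\|<\infty, \tag{2}$$

and Cuny and Merlevède (2014) obtained the quenched principle under (2). Since (2) gives $\|S_n^*\|=O(\sqrt n)$, it implies (1) by the Cauchy–Schwarz inequality.

The criterion of Dedecker and Rio (2000) asks instead that

$$X_0E_0(S_n)\ \text{ converge in } L_1. \tag{3}$$

Neither of (2) and (3) implies the other [Durieu and Volný (2008)]. The next theorem contains both. Call positive integers $(m_j,n_j)_{j\ge0}$ *admissible* if $m_0=n_0=1$, $m_j$ divides $m_{j+1}$, and $n_{j+1}\ge n_j+m_{j+1}$. Put

$$c_j=\frac1{m_j}\max_{n_j\le n\le n_{j+1}}\big\|S^*_{m_j}\,E_{m_j}(S_n-S_{n_j})\big\|_1 .$$

**Theorem 1.2.** *If $\sum_jc_j<\infty$ for some admissible sequence, then* (i) *and* (ii) *hold, and*

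$$E(S_n^*)^2\le n\Big(4EX_0^2+24\sum_jc_j\Big).$$

*If also $\sup_j n_{j+1}/n_j<\infty$, then* (iii) *holds.*

Theorem 1.1 follows from the choice $n_j=2^j$, $m_j=2^{j-1}$ for $j\ge1$. Under (3), take $m_j=1$ and $n_j$ growing so fast that $c_j\le2^{-j}$ for $j\ge1$. Taking $m_j=1$ and $n_j=j+1$ recovers the quenched principle of Dedecker, Merlevède and Peligrad (2014), who assume $\sum_k\|X_0E_0X_k\|_1<\infty$.

For an application, let $Q_f$ be the upper tail quantile function of $|f|$, and write $|f|_\alpha^2=\int_0^\alpha Q_f^2(u)\,du$.

**Corollary 1.3.** *Let $\rho_n,\alpha_n\in[0,1]$ be nonincreasing. Suppose that*

$$|\mathrm{Cov}(f,g)|\le\rho_n\|f\|\|g\|+C|f|_{\alpha_n}|g|_{\alpha_n}$$

*for all $f\in L_2(\mathcal F_0)$ and $g\in L_2(\sigma(X_k,k\ge n))$. If $\sum_j\rho_{2^j}<\infty$ and $\sum_n|X_0|^2_{\alpha_n}<\infty$, then* (i)–(iii) *hold.*

The case $\alpha_n=0$ is the $\rho$-mixing condition of Ibragimov (1975). By the covariance inequality of Rio (1993), the case $\rho_n=0$ covers the strong mixing condition of Doukhan, Massart and Rio (1994). Mixing assumptions with two parts were studied earlier by Bradley and Peligrad (1986).

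It is natural to ask whether the maximum in (1) is needed. Under (2), Peligrad and Utev showed that

$$E\eta=EX_1^2+\sum_{j\ge0}2^{-j}E[S_{2^j}(S_{2^{j+1}}-S_{2^j})].$$

For the central limit theorem it suffices that this series converge absolutely after conditioning.

**Theorem 1.4.** *Suppose that*

$$\sum_{j=0}^\infty2^{-j}\big\|S_{2^j}\,E_{2^j}(S_{2^{j+1}}-S_{2^j})\big\|_1<\infty. \tag{4}$$

*Then $\{S_n^2/n\}$ is uniformly integrable, $\|E_0S_n\|=o(\sqrt n)$, and $E_0(S_n^2)/n$ tends in $L_1$ to an invariant $\eta$. The finite-dimensional distributions of $W_n$ converge in the conditional sense of* (ii). *If* (4) *holds with first factor $S^*_{2^j}$, then* (i) *and* (ii) *hold in full.*

The last theorem shows that the improvement is strict and marks its limits.

**Theorem 1.5.** (a) *There is a bounded ergodic sequence which, for its natural filtration, satisfies* (1) *but not* (2), *not* (3), *and not the condition $\sum_k\|E_0X_k-E_{-1}X_k\|<\infty$ of Hannan (1979).*

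(b) *There is an ergodic sequence with $\eta=1$ which satisfies* (4), *and also* (1) *with $S_n$ in place of $S_n^*$, but for which $S_n^*/\sqrt n$ is not stochastically bounded.*

(c) *For any nonnegative $a_n\to0$, there is an ergodic sequence for which the series* (1) *converges after its terms are multiplied by $a_n$, but $S_n/\sqrt n$ is not stochastically bounded.*

We do not claim that our conditions are necessary or that they contain Hannan's. Nor do we extend the law of the iterated logarithm proved under (2) by Cuny (2017).

The known proofs under (2) approximate $S_n$ by a martingale; Gordin and Peligrad (2011) characterize when this can be done. We use no approximating martingale. Instead, one identity bounds $\sum_l\Phi_{l-1}X_l$ for every adapted $\Phi$ whose increments are dominated by the oscillation of $S$. Peligrad and Utev observed that running maxima have this property. We combine their observation with the pathwise inequality that Dedecker and Rio derived from Garsia (1965), and with Lindeberg's method, also used by Dedecker and Rio. For (iii) we use the ergodic theorem as in Dedecker, Merlevède and Peligrad (2014).

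Section 2 proves Theorems 1.1 and 1.2 and the corollary. Sections 3 and 4 prove Theorems 1.4 and 1.5.

## 2. Proof of Theorems 1.1 and 1.2

An integrable $f$ that is invariant under a power of $T$ is measurable with respect to every $\mathcal F_k$, up to null sets. Indeed, $\|f-E_kf\|_1$ is periodic in $k$ and tends to $0$. We use this without further mention. The letter $C$ denotes constants that may change.

### 2.1. *A summation identity*

Fix an admissible sequence, and put $\operatorname{osc}(a,b)=\max_{a\le k,k'\le b}|S_k-S_{k'}|$. Call an adapted complex process $\Phi$ *controlled* if $\Phi_k=0$ for $k\le0$ and

$$|\Phi_b-\Phi_a|\le\operatorname{osc}(a,b)\qquad(0\le a\le b).$$

Then $|\Phi_{a+m}-\Phi_a|\le2S_m^*\circ T^a$ for all $a\in\mathbb Z$. Define the delayed averages

$$A_j\Phi(l)=\frac1{m_j}\sum_{r=0}^{m_j-1}\Phi_{l-n_j+r},\qquad\text{so that } A_0\Phi(l)=\Phi_{l-1}.$$

Let $q_j=m_{j+1}/m_j$, and let $\nu_{j,i}=n_{j+1}-im_j\in(n_j,n_{j+1}]$ for $0\le i<q_j$. Put $Y_{j,n}=S^*_{m_j}|E_{m_j}(S_n-S_{n_j})|$ and

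$$R_J(u)=\sum_{j\ge J}\frac2{m_{j+1}}\sum_{i<q_j}\ \sum_{-m_j<a<u-n_j}Y_{j,\,\nu_{j,i}\wedge(u-a)}\circ T^a .$$

**Lemma 2.1.** *For controlled $\Phi$,*

$$\Big|E_0\sum_{l=1}^uA_J\Phi(l)X_l\Big|\le E_0R_J(u),\qquad ER_J(u)\le2u\sum_{j\ge J,\ n_j-m_j<u}c_j .$$

*Proof.* Fix $j$ and put $\Psi_a=\sum_{r<m_j}\Phi_{a+r}$, so that $\Psi_{a+1}-\Psi_a=\Phi_{a+m_j}-\Phi_a$. Then

$$A_j\Phi(l)-A_{j+1}\Phi(l)=\frac1{m_{j+1}}\sum_{i<q_j}(\Psi_{l-n_j}-\Psi_{l-\nu_{j,i}})=\frac1{m_{j+1}}\sum_{i<q_j}\ \sum_{a=l-\nu_{j,i}}^{l-n_j-1}(\Phi_{a+m_j}-\Phi_a).$$

Since $n_j-m_j\ge n_{j-1}\to\infty$, we have $A_j\Phi(l)=0$ for large $j$. Multiplying by $X_l$ and summing over $j\ge J$ and $l\le u$ gives

$$\sum_{l=1}^uA_J\Phi(l)X_l=\sum_{j\ge J}\frac1{m_{j+1}}\sum_{i<q_j}\ \sum_{-m_j<a<u-n_j}(\Phi_{a+m_j}-\Phi_a)\big(S_{(a+\nu_{j,i})\wedge u}-S_{a+n_j}\big).$$

Condition each term on $\mathcal F_{a+m_j}\supset\mathcal F_0$ to get the first inequality. For the second, note that $EY_{j,n}\le m_jc_j$ and that $a$ takes at most $u$ values. It takes none unless $n_j-m_j<u$. $\square$

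From now until the end of the proof of Theorem 1.2, assume $\sum c_j<\infty$. We treat (ii) and (iii) together. For integrable $\xi_N$ and $G$, define in the *mean case*

$$\mathcal L(\xi_N)=\limsup_N\|E_0\xi_N\|_1,\qquad \mu(G)=EG .$$

In the *quenched case*, where we assume $\kappa=\sup n_{j+1}/n_j<\infty$, define

$$\mathcal L(\xi_N)=\sup_{t=0,1,\dots}\limsup_NE_0\big(|E_0\xi_N|\circ T^{tN}\big),\qquad\mu(G)=E(G|\mathcal I).$$

Statements in this case hold almost surely, and only countably many will be used.

In both cases $\mathcal L$ is subadditive and satisfies the Cauchy–Schwarz inequality, and $|E_0\xi_N|\le E_0\zeta_N$ implies $\mathcal L(\xi_N)\le\mathcal L(\zeta_N)$. For nonnegative $G\in L_1(\mathcal F_0)$ and integers $s\ge1$,

$$\mathcal L\Big(\frac1N\sum_{l=1}^{sN}G\circ T^l\Big)=s\,\mu(G). \tag{5}$$

In the quenched case this follows from the Dunford–Schwartz theorem for the operator $G\mapsto E_0(G\circ T)$. The $L_1$ ergodic theorem identifies the limit.

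**Lemma 2.2.** *There are finite $\varepsilon_J\to0$, random in the quenched case, with the following property. Let $\Phi$ be controlled. Let $\chi_l$ be $\mathcal F_0$-measurable, with $|\chi_l-\chi_{l+1}|\le1/N$ and $\chi_l=0$ for $l>2N$. Both may depend on $N$. Then*

$$\mathcal L\Big(\frac1N\sum_{l\ge1}\chi_lA_J\Phi(l)X_l\Big)\le\varepsilon_J .$$

*Proof.* By summation by parts and Lemma 2.1, the left side is at most $\mathcal L(N^{-2}\sum_{u\le2N}R_J(u))$. In the mean case we can therefore take $\varepsilon_J=4\sum_{j\ge J}c_j$.

In the quenched case put

$$H_J=\sum_{j\ge J}\frac1{m_j}\Big[\frac1{q_j}\sum_{i<q_j}Y_{j,\nu_{j,i}}+\frac{\kappa^2}{n_{j+1}}\sum_{n=n_j}^{n_{j+1}}Y_{j,n}\Big]\circ T^{-m_j}.$$

This variable is $\mathcal F_0$-measurable and decreasing in $J$, and $EH_J\le(1+\kappa^2)\sum_{j\ge J}c_j$.

For fixed $j,i,a$, the sum of $Y_{j,\nu_{j,i}\wedge(u-a)}$ over $a+n_j<u\le M$ is at most $MY_{j,\nu_{j,i}}+\sum_{n=n_j}^{n_{j+1}}Y_{j,n}$. Such terms occur only if $1\le a+m_j\le M$ and $n_j-m_j<M$. The last inequality forces $n_{j+1}\le\kappa^2M$. Hence

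$$\sum_{u\le M}R_J(u)\le2M\sum_{e=1}^MH_J\circ T^e .$$

By (5), we can take $\varepsilon_J=8E(H_J|\mathcal I)$. $\square$

### 2.2. *Maximal inequalities and tightness*

For $\lambda\ge0$ let $g(x)=(|x|-\lambda)_+^2$ and $\Phi_k^\pm=(\max_{0\le i\le k}(\pm S_i)-\lambda)_+$. Whenever $\Phi^+$ increases at time $l$, we have $S_l-\lambda=\Phi_l^+$. Summation by parts therefore gives

$$\sum_{l\le u}\Phi^+_{l-1}X_l\le\Phi_u^+(S_u-\lambda)-\tfrac12(\Phi_u^+)^2\le(S_u-\lambda)_+^2-\tfrac14(\Phi_u^+)^2 .$$

Add the same inequality for $-S$, and use

$$g(S_l)-g(S_{l-1})\le g'(S_{l-1})X_l+X_l^2\,1_{\{|S_{l-1}|\vee|S_l|>\lambda\}}. \tag{6}$$

With $\Gamma_k=4g'(S_k)-4\Phi_k^++4\Phi_k^-$ for $k\ge0$ and $\Gamma_k=0$ for $k<0$, we obtain

$$(S_u^*-\lambda)_+^2\le4\cdot1_{\{S_u^*>\lambda\}}\sum_{l\le u}X_l^2+\sum_{l\le u}\Gamma_{l-1}X_l. \tag{7}$$

The process $\Gamma/12$ is controlled, and $\Gamma_k=0$ when $S_k^*\le\lambda$. Taking $\lambda=0$ and $J=0$ in Lemma 2.1 gives

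$$E(S_n^*)^2\le n\Big(4EX_0^2+24\sum_{j:\ n_j-m_j<n}c_j\Big). \tag{8}$$

This bound does not use the convergence of $\sum c_j$.

**Proposition 2.3.** *We have $B:=\mathcal L((S_N^*)^2/N)<\infty$ and*

$$\lim_{\lambda\to\infty}\mathcal L\big((S_N^*/\sqrt N-\lambda)_+^2\big)=0 .$$

*Proof.* Fix $J$ and let $U=\sum_{i=0}^{n_J}|X_{-i}|$. In (7), replace $\lambda$ by $\lambda\sqrt N$. For $l\le2N$,

$$|\Gamma_{l-1}-A_J\Gamma(l)|\le12\,(U\circ T^l)\,1_{\{S^*_{2N}>\lambda\sqrt N\}} .$$

Averaging (7) over $N<u\le2N$ gives

$$\Big(\frac{S_N^*}{\sqrt N}-\lambda\Big)_+^2\le1_{\{S^*_{2N}>\lambda\sqrt N\}}\frac{16}N\sum_{l\le2N}U^2\circ T^l+\frac1N\sum_l\chi_lA_J\Gamma(l)X_l,$$

where $\chi$ is as in Lemma 2.2. The choice $\lambda=0$ shows that $B<\infty$.

Since $S^*_{2N}\le S^*_N+S_N^*\circ T^N$, the indicator has $\mathcal L$ at most $4B/\lambda^2$. Truncating $U^2$ at level $K$, we see that the left side has $\mathcal L$ at most

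$$128KB\lambda^{-2}+32\,\mu\big((U^2-K)_+\big)+12\varepsilon_J .$$

Let $\lambda$, $K$ and $J$ tend to infinity, in that order. $\square$

The mean case gives the uniform integrability in (i). For tightness, cover $[0,n]$ by $k$ blocks of length $N=\lceil n/k\rceil$. Consider the probability, conditional on $\mathcal F_0$ in the quenched case, that $S_N^*\circ T^{tN}>\epsilon\sqrt n$ for some $t<k$. Its upper limit in $n$ is at most

$$16\epsilon^{-2}\mathcal L\big((S_N^*/\sqrt N-\epsilon\sqrt k/4)_+^2\big),$$

which tends to $0$ as $k\to\infty$. By Billingsley (1968), Theorem 15.5, the laws of $W_n$ are tight and their limit points are carried by continuous paths. In the quenched case the same holds almost surely for the conditional laws.

### 2.3. *The limiting variance*

Put

$$G_J=X_0^2+\frac{2X_0}{m_J}\sum_{r<m_J}(S_{-1}-S_{r-n_J}),\qquad\eta_J=E(G_J|\mathcal I).$$

For the controlled process $\Phi_k=S_k1_{\{k>0\}}$,

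$$S_n^2=\sum_{l\le n}\big[X_l^2+2X_l(\Phi_{l-1}-A_J\Phi(l))\big]+2\sum_{l\le n}A_J\Phi(l)X_l .$$

The bracket equals $G_J\circ T^l$ for $l\ge n_J$. The ergodic theorem and Lemma 2.1 give

$$\limsup_n\|E_0(S_n^2)/n-\eta_J\|_1\le4\sum_{j\ge J}c_j .$$

Hence $\eta_J$ converges in $L_1$ to an invariant $\eta$, and $E_0(S_n^2)/n\to\eta$. Conditioning on $\mathcal I$ completes the proof of (i).

### 2.4. *Characteristic functions*

To prove (ii) and (iii) we may assume that $\eta$ is bounded, by passing to $X_k1_{\{\eta\le K\}}$. For $\theta\in C_c^\infty(0,1)$ write

$$\theta_l=\theta(l/N),\qquad Z_l(\theta)=N^{-1/2}\sum_{k=1}^l\theta_kX_k,\qquad v(\theta)=\tfrac12\int\theta^2 .$$

**Proposition 2.4.** $\mathcal L\big(e^{iZ_N(\theta)}-e^{-\eta v(\theta)}\big)=0$.

*Proof.* *Step 1: expansion.* Put

$$e_l=e^{iZ_l(\theta)},\qquad h_l=\exp\Big(-\frac\eta{2N}\sum_{k>l}\theta_k^2\Big),\qquad\chi_l=h_l\theta_l,\qquad \phi_l=h_l\theta_l^2e_{l-1}.$$

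By summation by parts, $\Phi_l=\sqrt N(e_l-1)$ is a multiple of a controlled process, with a constant depending only on $\theta$. Let $U_l=U\circ T^l$, with $U$ as above, and $\delta_l=(1\wedge U_l/\sqrt N)+1/N$. Taylor's formula gives

$$h_l-h_{l-1}=\frac{h_l\eta\theta_l^2}{2N}+O(N^{-2}),\qquad e_l-e_{l-1}=e_{l-1}\Big(\frac{i\theta_lX_l}{\sqrt N}-\frac{\theta_l^2X_l^2}{2N}\Big)+O\Big(\frac{U_l^2\delta_l}N\Big),$$

$$\Phi_{l-1}-\Phi_k=i\theta_le_{l-1}(S_{l-1}-S_k)+O(U_l\delta_l)\qquad(0\le l-n_J\le k<l).$$

In the term linear in $X_l$, substitute

$$e_{l-1}=1+N^{-1/2}A_J\Phi(l)+N^{-1/2}(\Phi_{l-1}-A_J\Phi(l)).$$

For large $N$ we have $\theta_l=0$ when $l\le n_J$. Summing the increments of $h_le_l$ then yields

$$e_N-h_0=iV_N+\frac iN\sum_l\chi_lA_J\Phi(l)X_l-\frac1{2N}\sum_l\phi_l(G_J\circ T^l-\eta)+r_N. \tag{9}$$

Here $V_N=N^{-1/2}\sum_l\chi_lX_l$ is real, and $|r_N|\le C_JN^{-1}(1+\sum_{l\le N}U_l^2\delta_l)$.

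By (5) and dominated convergence, $\mathcal L(r_N)=0$. By Lemma 2.2, the second term of (9) has $\mathcal L$ at most $C\varepsilon_J$, with $C$ independent of $J$.

For the third term, note that $|\phi_l|\le C$ and $|\phi_{l+1}-\phi_l|\le C(1+|X_l|)/\sqrt N$. Summation by parts shows that $\mathcal L(N^{-1}\sum\phi_l\,G\circ T^l)=0$ when $G=w-w\circ T^{-1}$ with $w\in L_\infty(\mathcal F_0)$. By the mean ergodic theorem, such functions approximate $G_J-\eta_J$ in $L_1$, so (5) extends the conclusion to $G_J-\eta_J$. The third term therefore has $\mathcal L$ at most $C\mu(|\eta_J-\eta|)$.

Let $J\to\infty$ along a sequence on which $\eta_J\to\eta$ almost surely. We obtain

$$\mathcal L\big(e^{iZ_N(\theta)}-e^{-\eta v(\theta)}-iV_N\big)=0. \tag{10}$$

Taking real parts,

$$\mathcal L\big(\cos Z_N(\theta)-e^{-\eta v(\theta)}\big)=0. \tag{11}$$

*Step 2: removal of $V_N$.* On $\{\eta=0\}$ the proposition follows from (11), because $|e^{ix}-1|^2=2-2\cos x$. It remains to show that $\mathcal L(1_{\{\eta>0\}}V_N)=0$.

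Choose a nonzero $\tilde\theta\in C_c^\infty(0,1)$ supported strictly to the left of the support of $\theta$. Put $\tilde Z=Z_N(\tilde\theta)$ and $F_L(x)=L^{-1}\sum_{k=1}^L\cos kx$. The process

$$\tilde\Phi_l=\sqrt N\,\big[1-F_L(Z_l(\tilde\theta))\big]$$

is a multiple of a controlled one, and it is constant after the support of $\tilde\theta$. So, for fixed $J$ and large $N$,

$$(1-F_L(\tilde Z))V_N=\frac1N\sum_l\chi_lA_J\tilde\Phi(l)X_l .$$

As $J$ is arbitrary, Lemma 2.2 gives $\mathcal L((1-F_L(\tilde Z))V_N)=0$.

Also $|V_N|\le CS_N^*/\sqrt N$. Use the Cauchy–Schwarz inequality, expand $F_L^2$, and apply (11) to the integer multiples of $\tilde\theta$. This gives

$$\mathcal L(1_{\{\eta>0\}}V_N)^2\le CB\;\mu\Big(\frac{1_{\{\eta>0\}}}{2L^2}\sum_{k,k'=1}^L\big[e^{-\eta v(\tilde\theta)(k-k')^2}+e^{-\eta v(\tilde\theta)(k+k')^2}\big]\Big).$$

The right side tends to $0$ as $L\to\infty$, by dominated convergence. $\square$

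### 2.5. *Completion of the proofs*

*Proof of Theorem 1.2.* We have $Z_N(\theta)=-\int_0^1\theta'(t)W_N(t)\,dt$. These functionals are continuous on $D[0,1]$. For $\theta$ in a countable family that is dense for the $C^1$ norm, their laws determine the law of a continuous process started at $0$. Quenched tightness and Proposition 2.4 thus give (iii).

For (ii), it suffices to show that $E[1_{D_n}(f(W_n)-\hat f(\eta))]\to0$ for arbitrary $D_n\in\mathcal F_0$. The laws of $(W_n,\eta)$ under the measures $1_{D_n}P$ are tight. By Proposition 2.4, under any limit the conditional law of the path, given that the second coordinate is $y$, is the law of $\sqrt y\,W$. The claim follows. The maximal inequality is (8). $\square$

*Proof of Theorem 1.1.* Let $b(k)=\|S_k^*E_k(S_{2k}-S_k)\|_1$. If $m\le p\le k$, then $S_m^*\le\operatorname{osc}(p-k,p)\le2S_k^*\circ T^{p-k}$. Therefore

$$\|S_m^*E_m(S_{p+k}-S_p)\|_1\le2b(k).$$

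For $m\le2^j\le n\le2^{j+1}$, write $S_n-S_{2^j}=(S_{n+k}-S_{2^j})-(S_{n+k}-S_n)$ and average over $2^{j+1}\le k<3\cdot2^j$. This gives

$$\|S_m^*E_m(S_n-S_{2^j})\|_1\le4\cdot2^{-j}\sum_{2^{j+1}\le k<2^{j+2}}b(k).$$

So (1) implies $\sum c_j<\infty$ for $n_j=2^j$, $m_j=2^{j-1}$ $(j\ge1)$, and Theorem 1.2 applies. The same bound shows that (1) implies the starred form of (4). $\square$

*Proof of Corollary 1.3.* Use the same admissible sequence, and let $K_n=\max_{k\le n}E(S_k^*)^2/k$. The triangle inequality gives $K_{2m}\le2K_m$.

For $m=2^{j-1}$ and $2m\le n\le4m$, apply the covariance inequality to $g=S_n-S_{2m}$ and $f=S_m^*\operatorname{sign}(E_mg)$. Since $|\cdot|_\alpha$ is a monotone norm depending only on the law,

$$c_j\le4\rho_mK_m+2Cm|X_0|^2_{\alpha_m}.$$

The second terms are summable in $j$, by condensation. Apart from $j=0$, only levels with $m<n$ enter (8). Hence

$$K_n\le C_J+96K_n\sum_{j\ge J}\rho_{2^{j-1}}$$

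for every $J\ge1$, with $C_J$ independent of $n$. Taking $J$ large shows that $\sup_nK_n<\infty$, and so $\sum c_j<\infty$. $\square$

## 3. Proof of Theorem 1.4

Let $p_j$ be the terms of (4), and let $N=2^r$. We use Theorem 1 of Dedecker and Merlevède (2002): if $\{S_n^2/n\}$ is uniformly integrable, $\|E_0S_n\|_1=o(\sqrt n)$ and $E_0(S_n^2)/n\to\eta$ in $L_1$, then $S_n/\sqrt n$ converges to $\sqrt\eta\,W(1)$ in the conditional sense of (ii).

### 3.1. *Second moments and uniform integrability*

Each pair $k<l$ in $\{1,\dots,N\}$ is separated by the two halves of exactly one dyadic block. Hence, if $\Phi_0=0$,

$$\sum_{l=1}^N\Phi_{l-1}X_l=\sum_{j<r}\sum_a(\Phi_{a+2^j}-\Phi_a)(S_{a+2^{j+1}}-S_{a+2^j}), \tag{12}$$

where $a$ runs over the multiples of $2^{j+1}$ in $[0,N)$. If $\Phi_k$ is a 2-Lipschitz function of $S_k$, the conditional mean of level $j$ given $\mathcal F_0$ has $L_1$ norm at most $Np_j$.

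Take first $\Phi_k=2S_k$. The sum $\sum X_l^2$ and the levels $j<J$ add up to $\sum_{b<N/2^J}S_{2^J}^2\circ T^{b2^J}$. After division by $N$, this converges in $L_1$ to a $T^{2^J}$-invariant function. As in Section 2.3, it follows that $E_0(S_N^2)/N\to\eta$ in $L_1$, where $\eta$ is measurable with respect to every $\mathcal F_k$.

Binary expansion gives $\|S_n\|\le C\sqrt n$ for all $n$. Thus $\|S_N^2\circ T^{-1}-S_N^2\|_1=O(\sqrt N)$, and applying $E_{-1}$ shows that $\eta\circ T^{-1}=\eta$.

Next take $g(x)=(|x|-\lambda\sqrt N)_+^2$, sum (6), and apply (12) to $\Phi_k=g'(S_k)$. The levels $j\ge J$ contribute at most $\sum_{j\ge J}p_j$ to $Eg(S_N)/N$. There are $O(N)$ other terms. Each vanishes off an event $\{|S_k|\vee|S_{k'}|>\lambda\sqrt N\}$ of probability at most $C/\lambda^2$, and is dominated by a shift of one of finitely many fixed integrable variables. Letting $\lambda\to\infty$ and then $J\to\infty$ shows that $\{S_N^2/N\}$ is uniformly integrable.

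### 3.2. *The conditional mean*

Condition (4) says nothing about $E_0S_N$ on the event where the preceding block sum is small. We must show that this event does not matter.

**Lemma 3.1.** $\|E_0S_N\|=o(\sqrt N)$.

*Proof.* For dyadic rationals $t\ge0$ and large $N$, let $\zeta_N(t)=N^{-1/2}(S_{tN}-S_{tN-N})$. It is enough to work along a subsequence on which the finite-dimensional laws of $\zeta_N$ converge to those of a process $\zeta$.

All the $\zeta(t)$ have the same law, and $\|\zeta(t)-\zeta(0)\|\le C\sqrt t$. For every $\delta>0$,

$$\pi(t):=P\big(\zeta(0)=0\ne\zeta(t)\big)\le P(0<|\zeta(0)|\le\delta)+Ct/\delta^2 .$$

Hence $\pi(t)\to0$ as $t\to0$.

Put $\delta_N=\sqrt{p_r}+1/r$ and $D_N=\{|\zeta_N(0)|\le\delta_N\}\in\mathcal F_0$. Fix $t=2^{-s}\le1/2$ and set $m=tN$. For $i=1,2$ let

$$\beta_i=m^{-1/2}(S_{im}-S_{(i-1)m}),\qquad\beta_i'=\beta_i\circ T^{-N}.$$

The $\beta_i'$ are $\mathcal F_0$-measurable, and

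$$\beta_i-\beta_i'=t^{-1/2}\big[\zeta_N(it)-\zeta_N((i-1)t)\big].$$

By the portmanteau theorem, for every $\epsilon>0$,

$$\limsup_NP(D_N,\ |\beta_i-\beta_i'|>\epsilon)\le\pi(t)+\pi(2t).$$

The uniform integrability of Section 3.1 then gives $\limsup_N\|1_{D_N}(\beta_i-\beta_i')\|\le\gamma(t)$, where $\gamma(t)\to0$ as $t\to0$.

Now $E_0\beta_i^2\to\eta$ in $L_1$, and $\|\beta_1E_m\beta_2\|_1=p_{r-s}\to0$. Replacing $\beta_i$ by $\beta_i'$ on $D_N$, we find that

$$\|1_{D_N}(\beta_i'^2-\eta)\|_1\quad\text{and}\quad\|1_{D_N}\beta_1'\beta_2'\|_1$$

have upper limits at most $C\gamma(t)$. But

$$\eta\le|\beta_1'\beta_2'|+|\beta_1'^2-\eta|+|\beta_2'^2-\eta| .$$

As $t$ is arbitrary, $E[\eta1_{D_N}]\to0$. Therefore

$$N^{-1}E[1_{D_N}(E_0S_N)^2]\le N^{-1}E[1_{D_N}E_0(S_N^2)]\to0 .$$

Off $D_N$ we have $N^{-1/2}E[1_{D_N^c}|E_0S_N|]\le p_r/\delta_N\to0$. So $N^{-1/2}E_0S_N\to0$ in $L_1$, and in $L_2$ by uniform integrability. $\square$

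### 3.3. *Passage to all integers*

Fix $L$. For large $n$, let $m$ be the power of two with $Lm\le n<2Lm$. Up to an error of $L_2$ norm at most $C\sqrt{n/L}$, $S_n$ is a sum of fewer than $2L$ blocks of length $m$. By Lemma 3.1, the product of two distinct blocks has conditional mean $o(m)$ in $L_1$. Letting $n\to\infty$ and then $L\to\infty$ extends all three hypotheses of the Dedecker–Merlevède theorem to the full sequence.

Since $\eta$ is invariant, conditioning successively on the past of each increment gives the finite-dimensional convergence.

Finally, assume the starred form of (4), with terms $p_j^*$. Apply (12) to $\Gamma$ in (7), with $u=N$ and $\lambda\sqrt N$ in place of $\lambda$. Level $j$ contributes at most $12Np_j^*$ to the expectation, so $E(S_N^*)^2\le CN$. The terms with $j<J$ vanish off $\{S_N^*>\lambda\sqrt N\}$. The argument of Section 3.1 now shows that $\{(S_N^*)^2/N\}$ is uniformly integrable, and monotonicity extends this to all $n$. Tightness and (ii) follow as in Sections 2.2 and 2.5. $\square$

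## 4. Proof of Theorem 1.5

### 4.1. *A sequence outside the three classical criteria*

Take a stationary renewal process on $\mathbb Z$ whose gaps satisfy $P(\tau=k)=ck^{-3}\log^{-2}(k+1)$, $k\ge1$. Then $E\tau^2<\infty$. Let $X_k'$ be the indicator of a renewal at $k$, minus $\pi_0=1/E\tau$. With i.i.d. symmetric signs $\xi_k$ independent of the renewals, put

$$X_k''=\tfrac14\xi_k+\tfrac1{25}\sum_{i\ge1}i^{-5/4}\xi_{k-i},\qquad X_k=X_k'+X_k''.$$

The sequence is bounded and ergodic. Since $|X_k''|<1/2$ and $\operatorname{sign}X_k''=\xi_k$, its natural filtration is the one generated by $(X_k',\xi_k)$.

Let $-\tau^-\le0<\tau^+$ be the renewals adjacent to the origin. Then $P(\tau^-=a,\tau^+=b)=\pi_0P(\tau=a+b)$. Because $E\tau^2<\infty$, the renewal function is $\pi_0k+O(1)$. Hence

$$E_0S_n'=-\pi_0E(\tau^+\wedge n\,|\,\tau^-)+O(1).$$

Summing the squared coefficients gives $\|E_0S_n''\|\asymp n^{1/4}$.

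Write $\bar S_n=\max_{0\le k\le n}|S_{-k}|$. Doob's inequality gives

$$E(\bar S_n'|\tau^-)\le\tau^-\wedge n+C\sqrt n,\qquad\|\bar S_n''\|\le C\sqrt n .$$

By independence and $E\tau^\pm<\infty$,

$$\|S_n^*E_n(S_{2n}-S_n)\|_1\le2\|\bar S_nE_0S_n\|_1\le CE[\tau(\tau\wedge n)^2]+Cn^{3/4}.$$

As $\sum_nn^{-2}(\tau\wedge n)^2\le2\tau$, condition (1) holds.

Both $P(\tau^-\ge n)$ and $P(\tau^-\ge n,\tau^+\ge n)$ are of order $n^{-1}\log^{-2}n$. So $\|E_0S_n\|\ge\|E_0S_n'\|\ge c\sqrt n/\log n$ for large $n$, and (2) fails.

On the event $\{X_0'=1-\pi_0,\ \xi_0=1\}$ we have $X_0\ge1-\pi_0>0$. Khintchine's inequality for the other signs gives $\|X_0E_0S_n\|_1\ge cn^{1/4}-C$, so (3) fails.

Last, consider the event that there is a renewal at $0$ preceded by a gap of at least $Lk$. On it, $E_0X_k'\to0$ by the renewal theorem, while $E_{-1}X_k'\le-\pi_0+C/L$. For a large fixed $L$ and large $k$, this gives

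$$\|E_0X_k-E_{-1}X_k\|\ge cP(\tau\ge Lk)^{1/2}\ge c'/(k\log k).$$

Hannan's condition fails, and (a) is proved.

### 4.2. *Failure of tightness without the maximum*

We use a discrete form of the classical unbounded function in the Sobolev space $H^{1/2}$. Let $T$ be the dyadic odometer $x\mapsto x+1$, and let $x_r$ be the residue of $x$ modulo $2^r$ in $(-2^{r-1},2^{r-1}]$. Put

$$f_r=r^{-3/4}2^{r/2}\sum_{i=0}^{r-1}(1-2^{-i}|x_r|)_+ .$$

A shift by $k$ changes the $i$th tent by at most $C\min(2^i,k)$ in $\ell_1$ and by at most $C\min(2^{i/2},k2^{-i/2})$ in $\ell_2$. Therefore

$$\|f_r\circ T^k-f_r\|\le Cr^{-3/4}\sqrt{k\wedge2^r},\qquad\|f_r\circ T^k-f_r\|_1\le Cr^{-3/4}2^{-r/2}\sum_{i<r}(2^i\wedge k).$$

Let $r_1=2$ and $r_{p+1}=4^{r_p}$, and put $X_0'=\sum_p(f_{r_p}-f_{r_p}\circ T^{-1})$. On the product with a Gaussian shift, take $X_k=X_k'+\xi_k$, where the $\xi_k$ are independent standard normal variables. The sequence is ergodic. Let $\mathcal F_k$ be generated by the odometer and $(\xi_i)_{i\le k}$; passing to the natural filtration only decreases the norms in (1) and (4).

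Set $v_j=2^{-j/2}\max_{k\le2^j}\|S_k'\|$ and $w_j=2^{-j/2}\max_{k\le2^j}\|S_k'\|_1$. The two bounds above give

$$\Big(\sum_jv_j^2\Big)^{1/2}\le C\sum_pr_p^{-1/4}<\infty,\qquad\sum_jw_j\le C\sum_pr_p^{-3/4}<\infty .$$

For $n\le2^j$, independence yields

$$\|S_nE_n(S_{2n}-S_n)\|_1\le\|S_n'\|^2+\sqrt n\,\|S_n'\|_1\le2^j(v_j^2+w_j).$$

Both series in (b) therefore converge. Also $\eta=1$, because $v_j\to0$.

Now let $r=r_p$ and $N=2^r$. For $0\le k\le N$, the function $f_r\circ T^k$ takes both the values $0$ and $r^{1/4}\sqrt N$. The terms of index less than $p$ are uniformly $o(\sqrt N)$. The terms of larger index contribute to $S_N^*$ at most $CN\sum_{p'>p}r_{p'}^{-3/4}=O(1)$ in $L_2$. The Gaussian part contributes $O(\sqrt N)$ in $L_2$. So $S_N^*/\sqrt N\to\infty$ in probability along these $N$, which proves (b).

### 4.3. *Vanishing weights*

We may assume that $a_n$ is positive and nonincreasing. Theorem 1.2 of Peligrad and Utev (2005), applied with $\sqrt{a_n}$, provides a functional of a stationary ergodic Markov chain such that $S_n/\sqrt n$ is not stochastically bounded, while $V_n=\|E_0S_n\|$ satisfies

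$$\sum_n\sqrt{a_n}\,V_nn^{-3/2}<\infty .$$

Their Proposition 2.3 gives

$$\|S_n^*\|\le\sqrt n\Big(2\|X_0\|+(1+\sqrt2)\sum_{2^j<n}2^{-j/2}V_{2^j}\Big).$$

The sequence $V_n$ is subadditive, so $V_m\le2(m-1)^{-1}\sum_{k<m}V_k$ for $m\ge2$. It follows that

$$\|S_n^*\|\le C\sqrt n\Big(1+\sum_{k\le n}V_kk^{-3/2}\Big)\le C\sqrt{n/a_n}.$$

By the Cauchy–Schwarz inequality, the $n$th weighted term of (1) is at most $C\sqrt{a_n}\,V_nn^{-3/2}$. This proves (c). $\square$
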